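# The Quantum Hall Effect beyond the Sobolev Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hall conductance of an ergodic lattice system in two dimensions is an integer under a condition on the determinant of the direct conductivity tensor, provided there is no Drude peak. Localization in both directions is therefore not needed. Quantization holds at almost every Fermi energy when the area covered by a wave packet grows like a power of time smaller than one, and this exponent is optimal. Plateaux occur even when the direct conductivity is infinite in one direction.

## 1 Introduction

In 1980, von Klitzing, Dorda and Pepper [KDP] found that the Hall conductance of a two-dimensional electron gas locks onto integer multiples of $e^2/h$. Two years later, this integer was recognized as a Chern number for a periodic crystal with the Fermi level in a gap [TKNN]. The theory for disordered media is due to Bellissard, van Elst and Schulz-Baldes [BES]. They proved quantization when the Fermi projection $P$ satisfies the *Sobolev condition*

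$$\mathcal T(|\partial_1P|^2)+\mathcal T(|\partial_2P|^2)<\infty ,\tag{1}$$

where $\mathcal T$ is the trace per unit area. They also obtained a plateau on intervals where the localization length is finite.

This theorem has since been extended in many ways. Aizenman and Graf [AG] gave an elementary proof under a stronger decay condition. The Kubo formula was derived under (1) in [BGKS]. The continuum was treated in [GKS, BR], higher dimensions in [PLB], and non-ergodic samples in [EGS]. Delocalization between plateaux was studied in [GKS] and recently in [PRR]. Schulz-Baldes and Stoiber [SS] enlarged the domain of the index to non-commutative Besov spaces. All these works control $P$ in the same way in every direction. To our knowledge, (1) has remained the weakest general hypothesis under which Kubo's Hall conductivity is known to be an integer.

On the other hand, the Chern number is unchanged by stretching one axis and compressing the other, whereas the quantity in (1) is not. In the phenomenology of striped Hall phases, the relevant quantity is indeed the product of the two direct conductivities [MF, OHS].

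The purpose of this paper is to replace the sum in (1) by a product. If $S(E,\eta)$ is the direct conductivity tensor at energy $E$ and level broadening $\eta$, our main hypothesis is

$$\int_0^1\sqrt{\det S(E,\eta)}\;\frac{d\eta}{\eta}<\infty .$$

Strong localization in one direction may thus compensate for superdiffusion in the other. We also show that (1) can be replaced by $\partial_1P\in L^p$, $\partial_2P\in L^q$ with $1/p+1/q=1$.

Under these hypotheses the Fredholm module of [BES] is no longer available. We use instead a real random variable attached to a path of unitaries and to two half-planes. It is close to an integer, and its mean is close to the Hall conductivity. Several ingredients are borrowed. Half-plane switch functions come from [ASS1], the flow of a unitary from Kitaev [K], and the smoothing of an index by a cubic polynomial from Elbau and Graf [EG]. Our path of unitaries follows the Green function along imaginary frequencies, as in the invariant of Ishikawa and Matsuyama [IM], studied for gapped systems in [KMMZZ]. The new points are the product estimate of Lemma 2 and its use at all energy scales, in a frame adapted to each scale.

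Chapter 2 fixes the framework and states the results. Chapter 3 constructs the local index. Chapter 4 proves quantization, and Chapter 5 relates it to the spreading of wave packets. Chapter 6 gives examples and indicates what remains open.

## 2 The Hall conductance of an anisotropic medium

### 2.1 Observables and calculus

Let $\mathbf Z^2$ act ergodically on a probability space $(\Omega,\mathbf P)$, and let $V_y$ be the magnetic translations on $\ell^2(\mathbf Z^2)\otimes\mathbf C^N$. We denote by $\mathcal W$ the algebra of bounded measurable families with $A_{y\cdot\omega}=V_yA_\omega V_y^*$. Its trace is $\mathcal T(A)=\mathbf E\,\mathrm{tr}\,A(0,0)$. The associated $L^p$ norms are written $\|\cdot\|_p$, and $\langle A|B\rangle=\mathcal T(A^*B)$.

The usual trace and the Hilbert-Schmidt norm are written $\mathrm{Tr}$ and $\|\cdot\|_{HS}$. The Hilbert-Schmidt norm of the block $A(x,y)$ is $|A(x,y)|$. Note that $\mathbf E|A(x,y)|^2$ depends only on $x-y$.

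For a linear form $\ell$ on $\mathbf R^2$ we set $\partial_\ell A=-i[\ell(X),A]$, and $|\partial_\ell|A$ is the operator with kernel $|\ell(x-y)|A(x,y)$. The two have the same $L^2$ norm. We write $\partial_j$ when $\ell(x)=x_j$.

Let $\mathcal A\subset\mathcal W$ consist of the elements all of whose derivatives are bounded. Their kernels decay faster than any power, uniformly in $\omega$. The algebra $\mathcal A$ is stable under inverses and exponentials. Throughout, $H=H^*\in\mathcal A$, with density of states $\mathcal N$. No independence of the disorder is assumed.

### 2.2 Kubo's formula

Left and right multiplication by $H$ commute on $L^2$. We denote their spectral variables by $\lambda,\lambda'$ and put $w=\lambda-\lambda'$. The action of a function $k(\lambda,\lambda')$ is written $k\cdot A$. For smooth $F$ one has $\partial_jF(H)=w^{-1}(F(\lambda)-F(\lambda'))\cdot\partial_jH$.

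The current-current correlation is defined by $\int k\,dm_{ij}=\langle\partial_iH|k\cdot\partial_jH\rangle$. It is a positive Hermitian matrix of finite measures. Under the exchange of $\lambda$ and $\lambda'$, $\mathrm{Re}\,m$ is even and $\nu=\mathrm{Im}\,m_{12}$ is odd.

For a positive Hermitian $2\times2$ matrix, $(\mathrm{Im}\,m_{12})^2\le\det\mathrm{Re}\,m$. Moreover $\sqrt{\det}$ is concave and homogeneous on positive matrices. Hence

$$\int k\,d|\nu|\le\Big(\det\int k\,d\,\mathrm{Re}\,m\Big)^{1/2},\qquad k\ge0 .\tag{2}$$

We take $\hbar=1$ and measure conductances in units of $e^2/h$. Let $f$ be the Fermi function at inverse temperature $\beta$ and chemical potential $E$. For $\beta=\infty$ it is the indicator of $(-\infty,E]$. The antisymmetric part of the Kubo formula of [BES, §4.2], with a scalar relaxation time $\tau$, is

$$\sigma_H(E,\beta,\tau)=2\pi\int\frac{f(\lambda)-f(\lambda')}{w^2+\tau^{-2}}\,d\nu .\tag{3}$$

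We write $\sigma_H(E)$ for this integral at $\beta=\tau=\infty$, whenever it converges absolutely.

With $G=(H-E-i\eta)^{-1}$, we set

$$S_{ij}(E,\eta)=\eta^2\sum_xx_ix_j\,\mathbf E|G(x,0)|^2=\int k_{E,\eta}\,d\,\mathrm{Re}\,m_{ij},\qquad k_{E,\eta}=\frac{\eta^2}{((\lambda-E)^2+\eta^2)((\lambda'-E)^2+\eta^2)},$$

$$\mu(E,\eta)=\eta^2\sum_x\mathbf E|G(x,0)|^2=\int\frac{\eta^2\,d\mathcal N(\lambda)}{(\lambda-E)^2+\eta^2}.$$

Thus $2S$ is the Kubo-Greenwood direct conductivity, and $\mu$ counts the states within $\eta$ of $E$. We write $S(\ell)=\sum\ell_i\ell_jS_{ij}$.

The kernels show that $\mu$ and the quadratic form $S$ are *slowly varying*. They change by a factor at most 4 when $\eta$ changes by a factor at most 2. They change by a bounded factor when $E$ moves by at most $\eta$.

Finally, let $\Delta$ be a bounded open interval with spectral projection $P_\Delta$, and let $D_j(t)=e^{itH}X_je^{-itH}-X_j$. The mean square displacement is the matrix

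$$M_{ij}(T)=\int_0^\infty\frac{dt}{T}\,e^{-t/T}\,\mathrm{Re}\langle D_i(t)|P_\Delta D_j(t)\rangle=\int_{\Delta\times\mathbf R}\frac{2\,d\,\mathrm{Re}\,m_{ij}}{w^2+T^{-2}} .\tag{4}$$

The localization condition of [BES] asks that $\mathrm{tr}\,M(T)$ be bounded.

We say that the *transport exponent along $\ell$* is at most $\kappa\ge0$ on $\Delta$ if there is a smooth function $0\le u\le1$, equal to 1 on $\Delta$, such that for all $p\ge2$ and $T\ge1$

$$\int_0^\infty\frac{dt}{T}\,e^{-t/T}\sum_x|\ell(x)|^p\,\mathbf E\big|(e^{-itH}u(H))(x,0)\big|^2\le C_p\,T^{\kappa p}.\tag{5}$$

### 2.3 Summary of the main results

We use two conditions at an energy $E$:

$$\text{(A)}\quad\int_0^1\sqrt{\det S(E,\eta)}\,\frac{d\eta}\eta<\infty,\qquad\qquad\text{(B)}\quad\liminf_{\eta\downarrow0}\ \mu(E,\eta)\,\mathrm{tr}\,S(E,\eta)=0 .$$

At almost every energy $\mu=O(\eta)$. There (B) follows from $\eta\,\mathrm{tr}\,S\to0$, that is, from the absence of a Drude peak.

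**Theorem 1.**

i) **(Kubo formula)** *Under* (A), *the integral $\sigma_H(E)$ converges absolutely. It is the limit of $\sigma_H(E,\beta,\tau)$ as $\tau\to\infty$ with $\tau\le\beta\le\infty$.*

ii) **(Quantization)** *Under* (A), *$\sigma_H(E)$ is the mean of an integer-valued random variable. Under* (A) *and* (B), *it is an integer.*

iii) **(Plateaux)** *If the integral in* (A) *converges uniformly on an interval, and* (B) *holds on a dense subset of it, then $\sigma_H$ is a constant integer on that interval.*

**Theorem 2.**

i) **(Slow growth of the area)** *Suppose that*

$$\int_1^\infty\sqrt{\det(1+M(T))}\,\frac{dT}{T^2}<\infty .$$

*Then $\sigma_H(E)$ is an integer for almost every $E\in\Delta$. If $\sqrt{\det(1+M(T))}=O(T^\kappa)$ with $\kappa<1$, the exceptional set has Hausdorff dimension at most $\kappa$.*

ii) **(Plateaux without localization)** *Suppose that $\mathcal N$ is Hölder continuous of order $\alpha\le1$ on $\Delta$. Suppose that the transport exponents along two independent forms are at most $\kappa_1$ and $\kappa_2$, with $\kappa_1+\kappa_2<\alpha$. Then $\sigma_H$ is a constant integer on $\Delta$.*

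Since $\det(1+M)\le(1+M_{11})(1+M_{22})$, we obtain:

**Corollary 1.** *If $M_{11}(T)$ is bounded and $M_{22}(T)=O(T^2(\log T)^{-2-\epsilon})$ for some $\epsilon>0$, then the Hall conductance is an integer at almost every energy of $\Delta$.*

The bound $M_{22}=O(T^2)$ always holds, so very little is asked in the second direction. The last result concerns a single projection. Its case $p=q=2$ is the quantization theorem of [BES].

**Theorem 3.** *Let $1<p,q<\infty$ with $1/p+1/q=1$. Let $P\in\mathcal W$ be a projection with $\partial_1P\in L^p$ and $\partial_2P\in L^q$. Then*

$$\mathrm{Ch}(P)=2\pi i\,\mathcal T(P[\partial_1P,\partial_2P])\in\mathbf Z .$$

*If $P$ is the Fermi projection of $H$ at $E$, then $\sigma_H(E,\infty,\tau)\to\mathrm{Ch}(P)$ as $\tau\to\infty$.*

## 3 The local index of a path of unitaries

### 3.1 Approximate integrality

Fix $a\in\mathbf Z$ and $b,c\in\mathbf R$, and put $\ell(x)=x_2+cx_1$. Let $\chi$ and $\zeta$ be the projections onto the half-planes $\{x_1\ge a\}$ and $\{\ell(x)\ge b\}$. Let $U_s$, $s\ge0$, be a piecewise smooth path of unitaries in $\mathcal A$ with $U_0=1$. We set

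$$Y=U^*\dot U,\qquad Q=U^*\chi U,\qquad\text{so that}\quad\dot Q=[Q,Y].$$

The kernel of $Q-\chi=U^*[\chi,U]$ decays rapidly away from the diagonal and from the line $x_1=a$. Its commutator with $\zeta$ also decays away from the line $\ell=b$. Hence $[\zeta,Q]$ is trace class. We define the *local index* and the *defect* by

$$h(s)=\int_0^s\mathrm{Tr}(Y[\zeta,Q])\,ds',\qquad\varepsilon(U)=\tfrac12\|[\zeta,Q]\|_{HS}^2 .$$

Both are real.

**Lemma 1.** *For $s\le s'$,*

$$\mathrm{dist}(h(s),\mathbf Z)\le2\varepsilon(U_s),\qquad|h(s')-h(s)|\le\varepsilon(U_s)+\varepsilon(U_{s'})+6\int_s^{s'}\|Y\|\,\varepsilon(U)\,ds''.$$

**Proof.** Put $A=\zeta Q\zeta$ and $C=\zeta Q(1-\zeta)$. Then $[\zeta,Q]=C-C^*$ and $A-A^2=CC^*$. Therefore $\varepsilon=\mathrm{Tr}(A-A^2)$ and $\|C\|\le1/2$. Moreover

$$\dot A=[A,Y_0]+R,\qquad Y_0=\zeta Y\zeta,\qquad R=CY\zeta-\zeta YC^*.$$

The operator $R$ is trace class, with $\mathrm{Tr}\,R=\dot h$ and $\|R\|\le\|Y\|$.

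Let $W$ be the unitary solution of $\dot W=WY_0$, $W(0)=1$, and let $\tilde A=WAW^*$. The derivative of $\tilde A$ is $WRW^*$, and $\tilde A(0)=\zeta\chi$ is a projection. Thus $\tilde A-\zeta\chi$ is trace class and

$$h=\mathrm{Tr}(\tilde A-\zeta\chi).$$

Let $\Pi$ be the spectral projection of $\tilde A$ on $(1/2,1]$. On $[0,1]$ one has $|t-1_{t>1/2}|\le2t(1-t)$, so $\mathrm{Tr}|\tilde A-\Pi|\le2\varepsilon$. A trace-class difference of two projections has an integer trace [ASS2]. Applying this to $\Pi-\zeta\chi$ gives the first bound.

For the second, let $\varphi(t)=3t^2-2t^3$ and $\tilde h=\mathrm{Tr}(\varphi(\tilde A)-\zeta\chi)$. Since $|\varphi(t)-t|\le t(1-t)$, we have $|\tilde h-h|\le\varepsilon$. The derivative of $\tilde h$ is $6\,\mathrm{Tr}((A-A^2)R)$, which is at most $6\|Y\|\varepsilon$ in modulus. $\Box$

### 3.2 The product estimate

From now on $a=0$ unless stated otherwise, $b$ is uniformly distributed in $[0,1)$, and $\mathbf E$ includes the average over $b$. By covariance,

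$$h^{a,b}(y\cdot\omega)=h^{a-y_1,\,b-\ell(y)}(\omega).\tag{6}$$

The same rule holds for the diagonal entries of any operator $K^{a,b}$ built from $\chi$, $\zeta$ and elements of $\mathcal A$. For fixed $x_1$, the number $b-\ell(x)$ covers $\mathbf R$ exactly once as $x_2\in\mathbf Z$ and $b\in[0,1)$ vary. Hence

$$\mathbf E\,\mathrm{Tr}\,K^{0,b}=\mathcal T\Big(\sum_{a\in\mathbf Z}\int_{\mathbf R}db\,K^{a,b}\Big).\tag{7}$$

We use this only when $K$ contains a commutator with each of $\chi$ and $\zeta$, so that all sums converge absolutely.

**Lemma 2.** *If $1/p+1/q=1$, then*

$$\mathbf E\,\varepsilon(U)\le2\,\big\||\partial_1|U\big\|_p\,\big\||\partial_\ell|U\big\|_q,\qquad\mathbf E\,\dot h=\mathcal T(\partial_\ell Y\;U^*\partial_1U).$$

**Proof.** We have $[\zeta,Q]=[\zeta,U^*][\chi,U]+U^*[\zeta,[\chi,U]]$. So $\varepsilon$ is at most the sum of the squared Hilbert-Schmidt norms of these two terms. By (7), the mean of the first is $\mathcal T(B_\ell B_1)$, where

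$$B_1=\sum_a[\chi,U][\chi,U]^*,\qquad B_\ell=\int db\,[\zeta,U][\zeta,U]^*.$$

Polarizing the identity $\sum_a(\chi(x)-\chi(y))^2=|x_1-y_1|$ gives

$$B_1(x,z)=\tfrac12\sum_y\big(|x_1-y_1|+|z_1-y_1|-|x_1-z_1|\big)\,U(x,y)U^*(y,z).$$

The third term contributes nothing, because $UU^*=1$. Therefore

$$B_1=\tfrac12\big((|\partial_1|U)U^*+U(|\partial_1|U)^*\big),$$

and $\|B_1\|_p\le\||\partial_1|U\|_p$. The same computation applies to $B_\ell$.

The mean of the second squared norm is

$$\sum_x|x_1||\ell(x)|\,\mathbf E|U(x,0)|^2=\big\langle|\partial_1|U\,\big|\,|\partial_\ell|U\big\rangle .$$

Hölder's inequality now gives the bound on $\mathbf E\varepsilon$.

Finally, (7) yields $\mathbf E\dot h=\mathcal T(Y[\ell(X),U^*[X_1,U]])=-\mathcal T(Y\partial_\ell(U^*\partial_1U))$. One integration by parts gives the stated formula. $\Box$

### 3.3 Moving the half-planes

For the endpoint $U$ of the path, let

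$$J_1=\sum_x|x_1|\,\mathbf E|U(x,0)|^2,\qquad J_\ell=\sum_x|\ell(x)|\,\mathbf E|U(x,0)|^2 .$$

**Lemma 3.**

i) *If $h'$ is the local index for another slope $c'$, then $\mathbf E|h'-h|\le|c'-c|\,\|\partial_1U\|_2^2$.*

ii) *Let $h_n$ be local indices, with paths and slopes depending on $n$, converging in $L^1$ to $h_\infty$. If $(1+|c|)J_1+J_\ell$ tends to zero along a subsequence, then $h_\infty$ is almost surely constant.*

**Proof.** Replace $\zeta$ by a half-plane $\zeta'$ of the same type, and put $D=\zeta'-\zeta$, $K=Q-\chi$. The support of $D$ meets the strip $|x_1|\le r$ in a set of diameter $O(1+r)$. Hence the following traces are absolutely convergent sums:

$$\mathrm{Tr}(Y[D,Q])=\mathrm{Tr}(Y[D,K])=\mathrm{Tr}(D[K,Y])=\mathrm{Tr}(D\dot Q).$$

The last step uses that $D[\chi,Y]$ has zero diagonal. Integration in $s$ gives

$$h'-h=\mathrm{Tr}(D(Q-\chi))=\sum_{x,y}D(x)\,(\chi(y)-\chi(x))\,|U(y,x)|^2 .\tag{8}$$

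Fix $z=y-x$. The factor $\chi(y)-\chi(x)$ is non-zero for exactly $|z_1|$ values of $x_1$, all with $|x_1|\le|z_1|$. For fixed $x_1$, the mean of $\sum_{x_2}|D(x)|$ is $|c'-c||x_1|$ if the slope is changed, and $|t|$ if $b$ is replaced by $b+t$. This proves i). It also shows that shifting $b$ by $t$ changes $h$ by at most $|t|J_1$ in $L^1$.

Now shift $a$ by one unit, and put $D=\chi'-\chi$. After conjugation by $U$, the change in $\dot h$ is $\mathrm{Tr}(\dot UU^*[U\zeta U^*,D])$. The argument above, with the two half-planes exchanged, gives

$$h'-h=\mathrm{Tr}(D(U\zeta U^*-\zeta))=\sum_{x,y}D(x)\,(\zeta(y)-\zeta(x))\,|U(x,y)|^2 .$$

Here $D$ is supported on one column, so $\mathbf E|h'-h|\le J_\ell$.

By (6), translating $\omega$ by a unit vector therefore changes $h$ by at most $(1+|c|)J_1+J_\ell$ in $L^1$. In the situation of ii), $h_\infty$ is thus independent of $b$ and translation invariant. It is constant by ergodicity. $\Box$

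## 4 The Kubo-Chern formula

### 4.1 Convergence of Kubo's formula

Assume (A), and put $\rho^2=(\lambda-E)^2+(\lambda'-E)^2$. We have

$$\int_0^\infty k_{E,\eta}\,\frac{d\eta}\eta\ge\int_0^\infty\frac{\eta\,d\eta}{(\rho^2+\eta^2)^2}=\frac1{2\rho^2},$$

and the left side is infinite if $\lambda=E$ or $\lambda'=E$. Since $S=O(\eta^{-2})$ for large $\eta$, inequality (2) gives

$$\int\rho^{-2}\,d|\nu|<\infty .\tag{9}$$

It also shows that the lines $\lambda=E$ and $\lambda'=E$ are null for $\nu$. The diagonal is null because $\nu$ is odd.

**Proof of Theorem 1 i).** If $|w|\ge\rho/4$, the integrand in (3) is at most $16\rho^{-2}$ in modulus. If $|w|<\rho/4$, then $\lambda$ and $\lambda'$ lie on the same side of $E$, at distance at least $\rho/3$ from it. The integrand then vanishes for $\beta=\infty$. For finite $\beta\ge\tau$ it is bounded by

$$\frac{\beta|w|e^{-\beta\rho/3}}{w^2+\tau^{-2}}\le\beta^2e^{-\beta\rho/3}\le C\rho^{-2}.$$

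Dominated convergence and (9) give the result. $\Box$

### 4.2 Quantization and plateaux

We apply Chapter 3 to the Cayley transforms

$$U_s=\frac{1-is(H-E)}{1+is(H-E)}=e^{i\phi_s(H)},\qquad\phi_s(\lambda)=-2\arctan s(\lambda-E).$$

With $\eta=1/s$ we have $U_s=-1-2i\eta G$. Consequently

$$\|U_s+1\|_2^2=4\mu,\qquad\|\partial_\ell U_s\|_2^2=4S(\ell),\qquad\|Y\|\le\sup|\dot\phi_s|\le1/s .\tag{10}$$

Put $\theta=\phi_s(\lambda)-\phi_s(\lambda')$, so that $1-\cos\theta=2w^2k_{E,\eta}$. We define

$$\Gamma(E,s)=\int\frac{\theta-\sin\theta}{w^2}\,d\nu .$$

**Lemma 4.** *One has*

$$\mathbf E\,h(s)=\Gamma(E,s)-2(S_{12}+cS_{11}),\qquad|s\,\partial_s\Gamma|\le4\sqrt{\det S}.$$

*Under* (A), *$\Gamma(E,s)\to\sigma_H(E)$ as $s\to\infty$.*

**Proof.** We have $\partial_\ell Y=iw^{-1}\dot\theta\cdot\partial_\ell H$ and $U^*\partial_1U=w^{-1}(1-e^{-i\theta})\cdot\partial_1H$. Since $\partial_\ell Y$ is anti-selfadjoint, Lemma 2 gives

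$$\mathbf E\dot h=i\int\frac{\dot\theta\,(1-e^{-i\theta})}{w^2}\,d(m_{21}+c\,m_{11}).$$

Integrating in $s$,

$$\mathbf Eh=\int\frac{i(\theta-\sin\theta)-(1-\cos\theta)}{w^2}\,d(m_{21}+c\,m_{11}).$$

The first claim follows on taking the real part, as $\mathrm{Im}\,m_{21}=-\nu$. The second follows from $|s\dot\theta|\le2$ and (2).

As $s\to\infty$, $\theta$ tends $\nu$-almost everywhere to $2\pi(f(\lambda)-f(\lambda'))$, with $f$ taken at zero temperature. For $|w|<\rho/4$ we have $|\theta|\le3|w|/\rho$, and $|\theta-\sin\theta|\le\theta^2$. The integrand of $\Gamma$ is therefore $O(\rho^{-2})$ everywhere, uniformly in $s$. We conclude by (9). $\Box$

**Proof of Theorem 1 (end).** If $m_{11}=0$, then $\nu=0$ and there is nothing to prove. Otherwise $S_{11}>0$ for every $\eta$. Let $S^n=S(E,2^{-n})$ and $d_n=\sqrt{\det S^n}$. By (A) and slow variation, $\sum_nd_n<\infty$.

At the scale $2^{-n}$ we choose the slope that diagonalizes the conductivity:

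$$c_n=-S^n_{12}/S^n_{11},\qquad\ell_n=x_2+c_nx_1 .$$

Then, for any $\ell=x_2+cx_1$,

$$S^n_{11}\,S^n(\ell_n)=d_n^2,\qquad S^n(\ell)=S^n(\ell_n)+(c-c_n)^2S^n_{11}.\tag{11}$$

Let $h_n$ be the local index at $s=2^n$ with slope $c_n$. We pass from $h_n$ to $h_{n+1}$ in two steps.

First keep the slope $c_n$ and let $s$ run through $[2^n,2^{n+1}]$. Lemma 2 with $p=q=2$, together with (10) and slow variation, gives

$$\mathbf E\,\varepsilon(U_s)\le8\sqrt{S_{11}S(\ell_n)}\le32\,d_n .$$

By Lemma 1, the local index changes by at most $Cd_n$ in $L^1$.

Next change the slope at $s=2^{n+1}$. By (11) and slow variation,

$$(c_{n+1}-c_n)^2\,(S^{n+1}_{11})^2\le S^{n+1}(\ell_n)\,S_{11}^{n+1}\le16\,d_n^2 .$$

By Lemma 3 i) and (10), this step changes the index by at most $16\,d_n$ in $L^1$.

Thus $h_n$ converges in $L^1$ to some $h_\infty$. Since $\mathbf E\,\mathrm{dist}(h_n,\mathbf Z)\le64\,d_n$, the limit is integer-valued. By Lemma 4 and the choice of $c_n$, we have $\mathbf Eh_n=\Gamma(E,2^n)$. Hence $\mathbf Eh_\infty=\sigma_H(E)$.

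Now assume (B). The Cauchy-Schwarz inequality and (10) give, at $s=2^n$,

$$J_1\le4\sqrt{\mu S^n_{11}},\qquad J_{\ell_n}\le4\sqrt{\mu S^n(\ell_n)} .$$

By (11) with $c=0$, both $S^n(\ell_n)$ and $c_n^2S^n_{11}$ are at most $S^n_{22}$. Therefore

$$(1+|c_n|)J_1+J_{\ell_n}\le12\sqrt{\mu\,\mathrm{tr}\,S^n}.$$

This tends to zero along a subsequence, by (B) and slow variation. By Lemma 3 ii), $h_\infty$ is constant. This proves ii).

For iii), note that $\Gamma(E,s)$ is continuous in $E$. By Lemma 4 it converges uniformly on the interval. So $\sigma_H$ is continuous there and integer on a dense set, hence constant. $\Box$

### 4.3 Mixed Sobolev spaces

For $1<p<\infty$, the Hilbert transform on the circle is bounded for functions with values in a non-commutative $L^p$ space [BGM, PX]. Applying this to $k\mapsto e^{-ikX_j}(\partial_jA)e^{ikX_j}$ gives

$$\big\||\partial_j|A\big\|_p\le C_p\,\|\partial_jA\|_p .\tag{12}$$

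**Proof of Theorem 3.** We take $c=0$. Let $F_n\in\mathcal A$ be the Fejér means of $P$ for the action $A\mapsto e^{-ik\cdot X}Ae^{ik\cdot X}$. Then $0\le F_n\le1$ and $F_n\to P$ in $L^2$. Moreover $\partial_1F_n\to\partial_1P$ in $L^p$ and $\partial_2F_n\to\partial_2P$ in $L^q$.

A bounded sequence converging in $L^2$ converges strongly as a multiplier on $L^p$ and on $L^q$. Passing to the limit in the Leibniz rule for $F_n^2$ gives

$$P(\partial_jP)P=(1-P)(\partial_jP)(1-P)=0.\tag{13}$$

Let $F(r)=(1-r)F_n+rF_m$ for $0\le r\le1$. Duhamel's formula reads

$$e^{-isF}\partial_je^{isF}=i\int_0^se^{-is'F}(\partial_jF)e^{is'F}ds'.\tag{14}$$

As $m,n\to\infty$, the right side converges to the same expression with $P$ in place of $F$. The convergence holds in $L^p$ for $j=1$ and in $L^q$ for $j=2$, uniformly in $r$ and in $s\le2\pi$. For $s=2\pi$ the limit is zero, by (13). Hence $U(r)=e^{2\pi iF(r)}$ satisfies

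$$\sup_r\big(\|\partial_1U(r)\|_p+\|\partial_2U(r)\|_q\big)\to0 .\tag{15}$$

Let $h_n$ be the local index of the path $e^{isF_n}$, $0\le s\le2\pi$. Consider the loop that follows this path, then $U(r)$ for $0\le r\le r_0$, and then returns to 1 along $e^{isF(r_0)}$. By Lemma 1 its local index is an integer. This integer is continuous in $r_0$ and vanishes at $r_0=0$, so it is zero.

Thus $h_m-h_n$ is the increment of the local index along $U(r)$, where $\|Y\|\le2\pi$. By Lemmas 1 and 2, (12) and (15), the sequence $h_n$ is Cauchy in $L^1$ and its limit is integer-valued. Moreover $J_j=\mathcal T(U^*|\partial_j|U)\to0$, so the limit is constant by Lemma 3.

To identify this constant, we use Lemma 2 with $Y=iF_n$, and (14):

$$\lim_n\mathbf Eh_n=-\int_0^{2\pi}ds\int_0^sds'\;\mathcal T\big(\partial_2P\;e^{-is'P}(\partial_1P)e^{is'P}\big).$$

By (13), the conjugated operator is $e^{-is'}P\,\partial_1P+e^{is'}(\partial_1P)P$. The double integral of $e^{\mp is'}$ is $\mp2\pi i$. The limit is therefore $\mathrm{Ch}(P)$.

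Now let $P=f(H)$ be the Fermi projection, and let $\mathcal L=i[H,\cdot\,]$. Differentiating $[H,P]=0$ gives $\mathcal L\partial_jP=i(f(\lambda)-f(\lambda'))\cdot\partial_jH$. Since $\mathcal T(P[A,B])=\langle A|BP-PB\rangle$ for selfadjoint $A$, formula (3) can be written as

$$\sigma_H(E,\infty,\tau)=2\pi i\,\mathcal T\big(P[\mathcal L\partial_1P,(\tau^{-2}-\mathcal L^2)^{-1}\mathcal L\partial_2P]\big).$$

Moving the first $\mathcal L$ onto the second entry, we get

$$\sigma_H(E,\infty,\tau)=2\pi i\,\mathcal T\big(P[\partial_1P,\partial_2P-Z_\tau]\big),\qquad Z_\tau=\int_{\mathbf R}\frac{dt}{2\tau}\,e^{-|t|/\tau}e^{t\mathcal L}\partial_2P .$$

By the mean ergodic theorem, $Z_\tau$ converges in $L^q$ to an element commuting with $H$, hence with $P$. By (13) this element is also off-diagonal with respect to $P$. It is therefore zero. $\Box$

## 5 Spreading of wave packets

Put $g(E,\eta)=\sqrt{\det(S+\mu)}$. Since $g^2\ge\det S+\mu\,\mathrm{tr}\,S$, both (A) and (B) hold wherever $\int_0^1g\,d\eta/\eta$ is finite. It suffices to work on a compact interval $I\subset\Delta$, with $\eta\le1$.

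**Proof of Theorem 2 i).** We have

$$\int_{\mathbf R}k_{E,\eta}\,dE=\frac{2\pi\eta}{w^2+4\eta^2},\qquad\int_{\mathbf R}\mu\,dE=\pi N\eta .$$

If $\lambda\notin\Delta$, then $\int_Ik_{E,\eta}\,dE\le C\eta$. Comparison with (4) gives the matrix inequality $\int_I(S+\mu)\,dE\le C\eta\,(1+M(1/\eta))$. By concavity of $\sqrt{\det}$,

$$\int_Ig(E,\eta)\,dE\le C\eta\sqrt{\det(1+M(1/\eta))}.\tag{16}$$

Integrate against $d\eta/\eta$. The hypothesis shows that $\int_0^1g\,d\eta/\eta$ is finite for almost every $E$, and Theorem 1 applies.

Suppose now that the right side of (16) is $O(\eta^{1-\kappa})$, and let $\delta>0$. By slow variation in $E$, the set where $g(E,2^{-n})>2^{-n\delta}$ is covered by $O(2^{n(\kappa+\delta)})$ intervals of length $2^{-n}$. An exceptional energy belongs to infinitely many of these sets. The exceptional set thus has dimension at most $\kappa+\delta$, for every $\delta>0$. $\Box$

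*Remark.* Suppose in addition that $w^{-2}$ is $|\nu|$-integrable on $\Delta\times\mathbf R$ and that $\mathcal N$ has no atom in $\Delta$. The marginals of $m_{jj}$ are dominated by $\|\partial_jH\|^2\mathcal N$. So $\sigma_H$ is continuous on $\Delta$ by dominated convergence, and hence constant. When $M(T)$ is bounded, this recovers the plateau theorem of [BES].

**Proof of Theorem 2 ii).** The Hölder continuity of $\mathcal N$ gives $\mu\le C\eta^\alpha$ uniformly on $I$. Let $\ell$ be one of the two forms, with exponent $\kappa$ and cut-off $u$. We split $G=Gu(H)+G(1-u(H))$.

The second term is a uniformly Lipschitz function of $H$, so it contributes $O(\eta^2)$ to $S(\ell)$. For the first, we use $G=i\int_0^\infty e^{-\eta t}e^{-it(H-E)}dt$. The Cauchy-Schwarz inequality in $t$ and (5) give

$$\eta^2\sum_x|\ell(x)|^p\,\mathbf E|(Gu(H))(x,0)|^2\le C_p\,\eta^{-\kappa p}.$$

By Hölder's inequality, $S(\ell)\le C\mu^{1-2/p}\eta^{-2\kappa}+C\eta^2$. Since the two forms are independent,

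$$g(E,\eta)\le C\,\eta^{\alpha(1-2/p)-\kappa_1-\kappa_2}$$

uniformly on $I$. The exponent is positive for large $p$, and Theorem 1 iii) applies. $\Box$

## 6 Applications and complements

### 6.1 The exponents are optimal

Pair the columns of $\mathbf Z^2$ into decoupled ladders, with $\Omega=\mathbf Z/2\mathbf Z$ recording the pairing. On each ladder $X_1=\text{const}+\sigma_3/2$, where the $\sigma_j$ are the Pauli matrices. We take the Bloch Hamiltonian

$$H(k)=\sin k\;\sigma_3+(\tfrac12+\cos k)\,\sigma_1 .$$

Its bands are $\pm e(k)$, with $e(k)^2=\frac54+\cos k$. For $-\frac32<E<-\frac12$, the lower band is filled for $|k|<k_F$, where $e(k_F)=|E|$.

The current $\partial_1H=(\frac12+\cos k)\sigma_2$ is purely interband, so the integral $\sigma_H(E)$ converges absolutely. Let $p(k)$ be the projection onto the lower band. Then $\mathrm{tr}(p[\partial_1p,\partial_2p])=\frac i2\mathrm{tr}(\sigma_3\partial_2p)$ and $\mathrm{tr}(\sigma_3p)=-\sin k/e(k)$. As $\mathcal T=\int\frac{dk}{4\pi}\mathrm{tr}$, integration over $|k|<k_F$ gives

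$$|\sigma_H(E)|=\frac{\sin k_F}{2|E|}\in(0,\tfrac12].$$

Here $M_{11}$ is bounded and $M_{22}=O(T^2)$. The density of states is locally Lipschitz inside the band, and one may take $\kappa_1=0$, $\kappa_2=1$. So Theorem 2 fails for $\kappa=1$ and for $\kappa_1+\kappa_2=\alpha=1$.

Condition (B) cannot be dropped either. At $E=-\sqrt3/2$ we have $\frac12+\cos k=e(k)^2-E^2$, whence $S_{11}=O(\eta^2)$. Also $S_{22}\le C\mu/\eta^2=O(1/\eta)$. Thus (A) holds, while $|\sigma_H|=1/2$.

### 6.2 A plateau with infinite direct conductivity

Fix $0<\delta<1$. Cut each column into segments by an independent stationary renewal process, a segment having length $n$ with probability proportional to $n^{-3+\delta}$. A given site then lies in a segment of length $n$ with probability proportional to $n^{-2+\delta}$.

On each segment, put unit hopping and an independent constant potential $v$, uniform in $[-1,1]$. Let $H$ be the direct sum of this operator and of a periodic insulator with no spectrum in $[-1,1]$ and arbitrary Chern number. We take $|E|\le1/2$ and $\eta$ small.

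Averaging over $v$ gives $\mu\le C\eta$. Only the insulator contributes to $S_{11}$, so $S_{11}\le C\eta^2$. Segments of length $n$ contribute at most $C\min(n^2\eta,1/\eta)$ per site to $S_{22}$. Summing over $n$ gives $S_{22}\le C\eta^{-\delta}$. Hence $g^2\le C\eta^{1-\delta}$, and Theorem 1 iii) applies.

The levels of a segment are $v+2\cos\frac{\pi j}{n+1}$, and their eigenvectors satisfy

$$|\langle\psi_j|X_2|\psi_{j+1}\rangle|=\frac1{2(n+1)}\Big|\csc^2\frac{\pi}{2(n+1)}-\csc^2\frac{(2j+1)\pi}{2(n+1)}\Big| .$$

For large $n$ and levels near $E$, this is of order $n$, while the spacing is of order $1/n$. Three consequences follow.

- If $n\eta$ is large, about $n\eta$ consecutive pairs lie within $\eta$ of $E$. They contribute at least $c/\eta$ per site to $S_{22}$. Hence $S_{22}\ge c\eta^{-\delta}\to\infty$.
- The pair straddling $E$ contributes at least $cn$ per site to $\mathcal T(|\partial_2P|^2)$. Since $\sum n^{-1+\delta}=\infty$, condition (1) fails at every such energy.
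- The same pair, for $n$ a small multiple of $1/|k_2|$, gives $\|[e^{ik\cdot X},P]\|_r^r\ge c|k_2|^{2-\delta}$ for small $k$. This is not integrable against $|k|^{-4}d^2k$, so $P$ lies in none of the critical Besov spaces $B^{2/r}_{r,r}$.

The Hall conductance of this direct sum is of course known in advance. The example shows that our hypotheses cover cases excluded by the earlier ones.

### 6.3 Arbitrary impurities on a product set

The next application involves no decoupling. Let $H_0\in\mathcal A$ be selfadjoint, invertible and of finite range, for instance a Harper Hamiltonian with zero energy in a gap. Let $\Lambda_1,\Lambda_2\subset\mathbf Z$ be Bernoulli sets of densities $1-e^{-b_1}$ and $1-e^{-b_2}$. Let $V$ be any bounded potential supported in $\Lambda_1\times\Lambda_2$, jointly ergodic with these sets and with $H_0$. It may fill the gap completely.

**Proposition 1.** *There are $\delta,\gamma>0$, depending only on $H_0$, such that if*

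$$\frac{2b_1}{b_1+\gamma}+\frac{2b_2}{b_2+\gamma}<1,$$

*then the Hall conductance of $H_0+V$ is an integer for almost every $E\in\Delta=(-\delta,\delta)$.*

**Proof.** By the Combes-Thomas argument, we can choose $\gamma,\delta$ such that $\|e^{\gamma\varphi}H_0^{-1}e^{-\gamma\varphi}\|\le1/(2\delta)$ for every bounded 1-Lipschitz function $\varphi$. Take $\varphi(x)=\min(d,\mathrm{dist}(x_1,\Lambda_1))$ for an integer $d\ge1$. Then $e^{\gamma\varphi}V=V$. The identity $P_\Delta=H_0^{-1}(P_\Delta\,HP_\Delta-VP_\Delta)$ and the bound $\|HP_\Delta\|\le\delta$ yield

$$\|e^{\gamma\varphi}P_\Delta\|\le\|V\|/\delta .$$

Call an integer a *barrier* if its distance to $\Lambda_1$ is at least $d$. Let $\bar x_1$ be the largest barrier not exceeding $x_1$, and put $\xi=x_1-\bar x_1$. Disjoint blocks of length $2d-1$ avoid $\Lambda_1$ independently, each with probability at least $e^{-2b_1d}$. Hence $\|\xi\|_2\le Cde^{2b_1d}$.

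We write $\partial_1H=i[H,\xi]+R$, with $R=i[H_0,\bar X_1]$. A gap of length $n$ between barriers produces a jump $n$ of $\bar x_1$ and contributes $n(n-1)/2$ to the sum of $\xi$. The mean square jump per site is therefore $2\mathbf E\xi+1$, and $\|R\|_2^2\le Cde^{2b_1d}$. Moreover $R$ is supported within a bounded distance of the barriers, so $\|P_\Delta R\|_2\le Ce^{-\gamma d}\|R\|_2$. By (4),

$$M_{11}(T)^{1/2}\le\sqrt2\,\big(\|\xi\|_2+T\|P_\Delta R\|_2\big)\le Cd\,\big(e^{2b_1d}+Te^{(b_1-\gamma)d}\big).$$

Choosing $d=\lceil\log T/(b_1+\gamma)\rceil$ gives $M_{11}^{1/2}=O(T^{2b_1/(b_1+\gamma)}\log T)$. The same argument applies to $M_{22}$, and Theorem 2 i) concludes the proof. $\Box$

If $b_1$ is small, the exponent allowed in the second direction exceeds the diffusive value $1/2$.

### 6.4 What is left open

We have treated independent electrons on a lattice, and have taken (3) as the definition of the Hall conductivity. The gain over (1) comes from anisotropy. When $S$ is a multiple of the identity, condition (A) brings nothing new. The vanishing of the direct conductivity, which is part of the theorem of [BES], cannot be retained, as Section 6.2 shows. Finally, we do not know whether the logarithmic factor in Corollary 1 can be replaced by the mere assumption $M_{22}=o(T^2)$.

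## References

[AG] M. Aizenman, G. M. Graf, *Localization bounds for an electron gas*, J. Phys. A **31** (1998) 6783.

[ASS1] J. Avron, R. Seiler, B. Simon, *Charge deficiency, charge transport and comparison of dimensions*, Commun. Math. Phys. **159** (1994) 399.

[ASS2] J. Avron, R. Seiler, B. Simon, *The index of a pair of projections*, J. Funct. Anal. **120** (1994) 220.

[BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, *The non-commutative geometry of the quantum Hall effect*, J. Math. Phys. **35** (1994) 5373.

[BGKS] J.-M. Bouclet, F. Germinet, A. Klein, J. Schenker, *Linear response theory for magnetic Schrödinger operators in disordered media*, J. Funct. Anal. **226** (2005) 301.

[BGM] E. Berkson, T. A. Gillespie, P. S. Muhly, *Abstract spectral decompositions guaranteed by the Hilbert transform*, Proc. London Math. Soc. **53** (1986) 489.

[BR] C. Bourne, A. Rennie, *Chern numbers, localisation and the bulk-edge correspondence for continuous models of topological phases*, arXiv:1611.06016.

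[EG] P. Elbau, G. M. Graf, *Equality of bulk and edge Hall conductance revisited*, Commun. Math. Phys. **229** (2002) 415.

[EGS] A. Elgart, G. M. Graf, J. Schenker, *Equality of the bulk and edge Hall conductances in a mobility gap*, Commun. Math. Phys. **259** (2005) 185.

[GKS] F. Germinet, A. Klein, J. Schenker, *Quantization of the Hall conductance and delocalization in ergodic Landau Hamiltonians*, Rev. Math. Phys. **21** (2009) 1045.

[IM] K. Ishikawa, T. Matsuyama, Z. Phys. C **33** (1986) 41.

[K] A. Kitaev, *Anyons in an exactly solved model and beyond*, Ann. Phys. **321** (2006) 2, Appendix C.

[KDP] K. von Klitzing, G. Dorda, M. Pepper, Phys. Rev. Lett. **45** (1980) 494.

[KMMZZ] G. Kovyrshin, A. Mekrami, J. Miller, M. A. Zubkov, A. Zuevsky, *Topological invariant responsible for the integer QHE and non-commutative geometry*, arXiv:2606.08868.

[MF] A. H. MacDonald, M. P. A. Fisher, *Quantum theory of quantum Hall smectics*, Phys. Rev. B **61** (2000) 5724.

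[OHS] F. von Oppen, B. I. Halperin, A. Stern, *Conductivity tensor of striped quantum Hall phases*, Phys. Rev. Lett. **84** (2000) 2937.

[PLB] E. Prodan, B. Leung, J. Bellissard, *The non-commutative n-th Chern number*, arXiv:1305.2425.

[PRR] G. Panati, C. Rojas-Molina, V. Rossi, *Dynamical delocalization in disordered 2D Chern insulators*, arXiv:2604.27194.

[PX] G. Pisier, Q. Xu, *Non-commutative $L^p$-spaces*, in Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland (2003).

[SS] H. Schulz-Baldes, T. Stoiber, *Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems*, arXiv:2206.07781.

[TKNN] D. J. Thouless, M. Kohmoto, M. P. Nightingale, M. den Nijs, Phys. Rev. Lett. **49** (1982) 405.
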